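\documentclass[aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\as}{\alpha_s}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Bounds with guaranteed coverage for unknown higher-order QCD corrections to a perturbative series of unknown growth rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Predictions of perturbative Quantum Chromodynamics (pQCD) are truncated after a few orders, and their precision depends on the estimate of the unknown higher-order (UHO) terms. Existing probabilistic estimates, including Bayesian analysis and linear regression through the origin (LRTO), prescribe how the coefficients fluctuate around their trend. In this paper, we derive bounds whose coverage is guaranteed at finite order when the normalization, the growth rate and the distribution of the fluctuations are all unknown. Given $n\ge3$ coefficients with exchangeable fluctuations, the largest known ratio of successive coefficients bounds all terms up to any order $N$ simultaneously, with probability at least $n/N$. No finite bound can guarantee more. For independent fluctuations with any common log-concave density, we obtain explicit intervals at every confidence level. For $n=4$, the $95.5\%$ interval is less than twice as wide in the logarithm as the exact Gaussian one. By contrast, the nominal $95.5\%$ LRTO interval has a coverage of $73.0\%$ in its own model. For the $(\as/\pi)^5$ coefficient of $R_\tau$, we find $443\le|C_5|\le960$ with at least $95.5\%$ coverage. This interval is shorter than the LRTO one and rests on weaker assumptions.
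\end{abstract}

\maketitle

\section{Introduction}

Asymptotic freedom allows short-distance observables to be expanded in the strong coupling. Each further loop is very costly, so even the best-studied series in perturbative Quantum Chromodynamics (pQCD) have only four or five known terms. An estimate of the unknown higher-order (UHO) terms is therefore useful only if its stated probability holds for such short series.

We write the approximant of an observable $\rho$ as
\begin{equation}
\rho_n=\rho_0+\sum_{k=1}^{n}C_k\,a^{k+l},\qquad a=\frac{\as(\mu_r)}{\pi},
\label{series}
\end{equation}
where $\mu_r$ is the renormalization scale, $l$ fixes the leading power, and $\rho_0$ is a tree-level term, possibly zero, that is not used in the estimate. Apart from varying $\mu_r$, three kinds of approaches are in use:
\begin{itemize}
\item Extrapolation by Pad\'e approximants, Borel models or related constructions~\cite{BJ,BMO,Abbas}. These give sharp central values, but their error bands are not probability statements.

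\item Probabilistic models of the coefficients. These include the Bayesian model of Cacciari and Houdeau~\cite{CH,BCGJ}, its extensions to an unknown growth rate~\cite{Bonvini,DHMS} and to smoother likelihoods~\cite{BBP}, and theory nuisance parameters~\cite{TNP}. Their probabilities refer to the chosen distributions and priors.

\item Linear regression through the origin (LRTO), proposed by Wu \emph{et al.}~\cite{LRTO}. It fits the logarithms of the terms to a line with a fixed intercept and Gaussian scatter. It was recently found to be unstable for the hadronic $W$ width~\cite{Wwidth}.
\end{itemize}
Four numbers cannot determine a distribution. One would thus like a bound that is valid for all these fluctuation laws at once.

If the growth rate is known, this is a classical problem. The largest of $N$ exchangeable variables is among the first $n$ with probability $n/N$~\cite{Wilks}. This fact underlies conformal prediction~\cite{VGS}, and the same value $n/(n+1)$ occurs as a degree of belief in Ref.~\cite{CH}. Higher levels are available under shape restrictions~\cite{HK}.

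An unknown growth rate spoils these arguments, because the fit residuals are not exchangeable and the target lies outside the fitted range. General permutation tests for fixed designs~\cite{LB,Guan} can be inverted to constrain one further term. With $n+1$ points and two regressors, the sample-size condition of Ref.~\cite{LB} requires an error probability of at least $2/(n+3)$. For small non-Gaussian samples, the tails of Student-type statistics are known asymptotically, with a constant that depends on the distribution~\cite{Zholud}.

In this paper we show that an unknown growth rate costs nothing in distribution-free coverage. A closed-form ratio bound attains the optimum $n/N$ for all $N>n\ge3$. We then go beyond this level with a non-asymptotic bound on the regression error that is uniform over all log-concave fluctuation laws. To our knowledge, both results are new. Their upper bounds also extend to series whose growth law, geometric or factorial, is itself unknown.

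Section~\ref{secII} defines the model and computes the coverage of LRTO. Section~\ref{secIII} derives the new bounds. Section~\ref{secIV} applies them to $R_\tau$, and Section~\ref{secV} gives a summary.

\section{Basic definitions of the model and its coverage}\label{secII}

Let $w_k>0$ be weights fixed in advance. The default is $w_k=1$, while $w_k=(k-1)!$ allows for renormalon growth. For nonzero coefficients of either sign, we write
\begin{equation}
y_k\equiv\ln\frac{|C_k|}{w_k}=\gamma+\theta k+\eps_k ,\qquad 1\le k\le N,
\label{model}
\end{equation}
where $\gamma$ and $\theta$ are arbitrary unknown numbers. Only $y_1,\dots,y_n$ are known, and $N>n$ is any order up to which the model is trusted. We use one of two assumptions:
\begin{itemize}
\item[(A)] The $\eps_k$ are exchangeable, i.e., their joint law is invariant under permutations.
\item[(B)] The $\eps_k$ are independent, with a common unknown density $f$ such that $\ln f$ is concave.
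\end{itemize}
Assumption (B) implies (A). The coverage of an interval is the probability, over known and unknown coefficients together, that it contains its target. We call a coverage guaranteed if it is attained or exceeded for every $\gamma$, every $\theta$ and every allowed law. It then also holds after averaging over any prior.

LRTO is the case of (B) with Gaussian $f$ and known $\gamma$. If $e^{\eps}$ has a non-increasing log-concave density $p$, then $f(x)=e^xp(e^x)$ is log-concave. Hence (B) also contains the flat coefficient distribution of Refs.~\cite{CH,BCGJ}, the geometric model of Ref.~\cite{Bonvini} with its parabolic, cosine and Gaussian variants~\cite{BBP}, and centered Gaussian coefficients.

We first compute the coverage of LRTO in its own model. In Ref.~\cite{LRTO}, the interval for $y_{n+1}$ is centered on the fitted line and has half-width $u\hat\sigma\sqrt{h_0}$. Here $u=2$ for a nominal $95.5\%$, $\hat\sigma^2$ is the residual variance with $n-1$ degrees of freedom, and $h_0=(n+1)^2/\sum_{k=1}^nk^2$. This width accounts for the error of the slope but omits $\eps_{n+1}$. By standard normal theory, the prediction error divided by $\hat\sigma\sqrt{1+h_0}$ is a Student variable $T_{n-1}$, so
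\begin{equation}
P_{\rm LRTO}=P\left(|T_{n-1}|\le u\sqrt{\frac{h_0}{1+h_0}}\right).
\end{equation}
For $n=4$ and $u=2$, we have $h_0=5/6$ and
\begin{equation}
P_{\rm LRTO}=\frac{2}{\pi}\left[\arctan x+\frac{x}{1+x^2}\right]_{x^2=20/33}=0.730 .
\label{lrto}
\end{equation}
The upper endpoint alone, which sets the error bar on $\rho_{n+1}$, has coverage $86.5\%$ instead of the nominal $97.7\%$. A true two-sided $95.5\%$ would require $u\simeq4.9$. Moreover, $h_0\to0$ at large $n$, so $P_{\rm LRTO}\to0$ for any fixed $u$.

\section{Guaranteed coverage in pQCD and the magnitude of UHO terms}\label{secIII}

\subsection{The ratio bound for exchangeable fluctuations}

We assume (A) and $n\ge3$. Let $r_+$ and $r_-$ be the largest and smallest of the known ratios $e^{y_{k+1}-y_k}$, $1\le k<n$, and define
\begin{equation}
B_k^{\pm}=w_k\,\frac{|C_1|}{w_1}\,r_\pm^{\,k-1}.
\end{equation}
The parameters $\gamma$ and $\theta$ cancel from the inequality $|C_k|\le B_k^+$, which becomes
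\begin{equation}
\eps_k\le\eps_1+(k-1)M,\qquad M=\max_{1\le j<n}(\eps_{j+1}-\eps_j).
\label{good}
\end{equation}
This holds automatically for $k\le n$.

By exchangeability, applying an independent uniform permutation to the $\eps_k$ does not change their law. It therefore suffices to fix $N$ labeled numbers and count their $N!$ arrangements. Call an arrangement good if Eq.~\eqref{good} holds for all $k\le N$. Mark one label that carries the largest value. Exactly $n(N-1)!$ arrangements have the mark in the first $n$ positions.

If the mark is at a position $j\le n$ and $M\ge0$, the arrangement is good, because for $k>n$
\begin{equation}
\eps_k\le\eps_j\le\eps_1+(j-1)M\le\eps_1+(k-1)M .
\end{equation}
For $2\le j\le n$ we always have $M\ge\eps_j-\eps_{j-1}\ge0$. Thus a bad arrangement with the mark in the first $n$ positions has the mark at position 1 and has $d\equiv-M>0$.

We now match each such arrangement with a good one whose mark lies beyond $n$. Let $k>n$ be the first index that violates Eq.~\eqref{good}, so that
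\begin{equation}
\eps_1<\eps_k+(k-1)d,\qquad \eps_j\le\eps_1-(j-1)d\quad(j<k).
\label{first}
\end{equation}
Form $\eps'$ by exchanging positions $1$ and $k$, exchanging positions $2$ and $3$, and reversing the block $n+1,\dots,k-1$. Then $\eps'_1=\eps_k$, and since $n\ge3$,
\begin{equation}
M'\ge\eps'_3-\eps'_2=\eps_2-\eps_3\ge d .
\end{equation}
For $i\ge k$, the maximality of $\eps_1$ and Eq.~\eqref{first} give
\begin{equation}
\eps'_i\le\eps_1<\eps_k+(k-1)d\le\eps'_1+(i-1)M' .
\end{equation}
For $n<i<k$, we have $\eps'_i=\eps_j$ with $j=n+k-i$, and the two inequalities in Eq.~\eqref{first} give
\begin{equation}
\eps'_i<\eps_k+(k-j)d=\eps'_1+(i-n)d\le\eps'_1+(i-1)M' .
\end{equation}
So $\eps'$ is good and has its mark at $k>n$. The position of the mark determines the permutation that was applied, so the matching is injective.

There are consequently at least $n(N-1)!$ good arrangements. This proves our first main result: under (A), for all $N>n\ge3$,
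\begin{equation}
\boxed{\;P\Big(|C_k|\le B_k^+\ \text{for all}\ n<k\le N\Big)\ge\frac nN\;}
\label{ratio}
\end{equation}
Replacing $y$ by $-y$ gives the same guarantee for the lower bounds $|C_k|\ge B_k^-$. Since Eq.~\eqref{ratio} is simultaneous in $k$, it also bounds the sum of the omitted terms:
\begin{equation}
P\left(|\rho_N-\rho_n|\le\sum_{k=n+1}^NB_k^+a^{k+l}\right)\ge\frac nN .
\label{sum}
\end{equation}

The level $n/N$ cannot be improved, even if $\gamma=\theta=0$ is known. This follows from a heavy-tail construction of the kind usual in distribution-free inference. Let $U_k(y_1,\dots,y_n)$, $n<k\le N$, be any finite upper bounds for $y_k$. Choose $v_1<\dots<v_m$ recursively, with $v_{i+1}$ larger than every value that the $U_k$ take on $\{v_1,\dots,v_i\}^n$. Draw the $\eps_k$ independently and uniformly from these $m$ numbers. The bounds fail whenever an unknown $\eps_k$ exceeds all the known ones. Ties have probability at most $N^2/(2m)$, so the coverage is at most $n/N+N^2/(2m)$, and $m$ is arbitrary.

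Nor can $r_+$ be replaced by $r_+^{1-\eta}r_-^{\eta}$ with a fixed $\eta>0$. Take $\eps$ to be a random permutation of $(1,0,\dots,0)$, with $N>1+1/\eta$. The modified bound fails if the entry 1 is beyond $n$ or in the first position, so its coverage is at most $(n-1)/N$.

\subsection{Inequalities for log-concave densities}

A level above $n/N$ requires a restriction on the law, and we now assume (B). Put $s=\int f^2$. Let $X,X_1,X_2,\dots$ have density $f$, let $Y$ have density $f^2/s$, and let $E_i,E_i'$ be standard exponential variables, all independent. We need two groups of inequalities. For $\nu\ge1$ and $\sum_ib_i=0$,
\begin{equation}
f\le2s,\qquad (2s)^\nu\,\E\Big|\sum_ib_iX_i\Big|^\nu\le\E\Big|\sum_ib_iE_i\Big|^\nu ,
\label{L1}
\end{equation}
and
\begin{equation}
s^2\Var X\le\frac14,\qquad s^2\Var Y\le\frac1{12},\qquad s\,|\E X-\E Y|\le\frac14 .
\label{L2}
\end{equation}
The bounds $f\le2s$ and $s^2\Var X\le1/4$ are known~\cite{BM,BN}. We derive all five, using the concavity of the density-quantile function~\cite{Bobkov} and a standard comparison of dispersions~\cite{SS}.

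The inequalities are invariant under shifts and rescalings, so we take $\E X=0$ and $s=1/2$. Let $x(u)$ be the quantile function of $f$, and put $I(u)=f(x(u))$. Then $x'=1/I$ and $\int_0^1I=s$. The derivative $I'(u)=(\ln f)'(x(u))$ is non-increasing, so $I$ is concave. The Green-function representation of a nonnegative concave function reads
\begin{equation}
I(u)=\int_{[0,1]}I_t(u)\,d\mu(t),\qquad I_t(u)=\min\left(\frac ut,\frac{1-u}{1-t}\right).
\end{equation}
Here $I_0=1-u$, $I_1=u$, and $\mu=I(0^+)\delta_0+I(1^-)\delta_1-t(1-t)I''$ is a positive measure. Each $I_t$ has area $1/2$ and height 1. Hence $\mu$ is a probability measure and $f\le1=2s$.

Let $x_t$ be the primitive of $1/I_t$ with zero mean on $(0,1)$. It is the quantile function of $(1-t)(E_1-1)-t(E_1'-1)$. Put $\bar x=\int x_t\,d\mu$. Jensen's inequality gives $1/I\le\int d\mu/I_t$, so $\bar x-x$ is non-decreasing and has zero mean. For convex $\phi$, it follows that
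\begin{equation}
\int_0^1\big[\phi(\bar x)-\phi(x)\big]du\ge\int_0^1\phi'(x)\,(\bar x-x)\,du\ge0 ,
\end{equation}
since two non-decreasing functions have nonnegative covariance. Write $X_i=x(u_i)$ with independent uniform $u_i$, and replace $x$ by $\bar x$ in one variable at a time. Two further uses of convexity give
\begin{equation}
\E\Big|\sum b_iX_i\Big|^\nu\le\E\Big|\sum b_i\bar x(u_i)\Big|^\nu
\le\int d\mu(t)\,\E\Big|(1-t)\sum b_iE_i-t\sum b_iE_i'\Big|^\nu\le\E\Big|\sum b_iE_i\Big|^\nu .
\end{equation}
This proves Eq.~\eqref{L1}. The choice $b=(1,-1)$, $\nu=2$ gives the first inequality of Eq.~\eqref{L2}.

For $u<v$, the function $I$ lies above its chord on $[u,v]$. The logarithmic mean is at least the geometric mean, so
\begin{equation}
x(v)-x(u)\le(v-u)\frac{\ln I(u)-\ln I(v)}{I(u)-I(v)}\le\frac{v-u}{\sqrt{I(u)I(v)}} .
\label{chord}
\end{equation}
Therefore
\begin{equation}
s^2\Var Y=\iint_{u<v}I(u)I(v)\,[x(v)-x(u)]^2\,du\,dv\le\iint_{u<v}(v-u)^2\,du\,dv=\frac1{12}.
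\end{equation}
Concavity also gives $I(u)/I(v)\le(1-u)/(1-v)$. Using the first part of Eq.~\eqref{chord} wherever $I(u)>I(v)$, we obtain
\begin{equation}
s(\E X-\E Y)=\iint_{u<v}[I(u)-I(v)][x(v)-x(u)]\,du\,dv\le\iint_{u<v}(v-u)\ln\frac{1-u}{1-v}\,du\,dv=\frac14 .
\end{equation}
Reflecting $f$ gives the opposite sign and completes the proof of Eq.~\eqref{L2}.

\subsection{The regression interval for log-concave fluctuations}

For $n\ge3$, fit both $\gamma$ and $\theta$ to $y_1,\dots,y_n$ by least squares. Let $\hat y_k$ be the fitted value at an order $k>n$, and let $S^2$ be the residual sum of squares. We bound the probability $P_k(\lambda)$ of the failure event $|y_k-\hat y_k|>\lambda S$. This event does not depend on $\gamma$ or $\theta$, so we set $y=\eps$. We use the notation
\begin{equation}
\nu=n-2,\qquad D=\frac{n^2(n^2-1)}{12},\qquad h=\frac1n+\frac{3(2k-n-1)^2}{n(n^2-1)} .
\end{equation}
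Here $D=\det(H^TH)$ for the design matrix $H$, whose $j$th row is $(1,j)$, and $h$ is the squared norm of the coefficient vector of $\hat y_k$.

Choose $i<j\le n$ and extrapolate the line through these two points alone:
\begin{equation}
\ell=(1+\beta)y_j-\beta y_i,\qquad \beta=\frac{k-j}{j-i},\qquad z_{ij}=y_k-\ell,\qquad c_{ij}=\beta^2+(1+\beta)^2 .
\end{equation}
The linear form $\ell-\hat y_k$ vanishes on linear sequences. Its coefficient vector thus lies in the residual space and is orthogonal to that of $\hat y_k$. Its squared norm is $\kappa_{ij}^2=c_{ij}-h$. In suitable orthonormal coordinates $\xi\in\mathbb R^\nu$ of the residual space,
\begin{equation}
S=|\xi|,\qquad y_k-\hat y_k=z_{ij}+\kappa_{ij}\xi_1 .
\end{equation}

Now hold $y_i$, $y_j$ and $y_k$ fixed, and let $\lambda>\kappa_{ij}$. With the indices suppressed, the failure event is the ellipsoid
\begin{equation}
(\lambda^2-\kappa^2)\Big(\xi_1-\frac{z\kappa}{\lambda^2-\kappa^2}\Big)^2+\lambda^2\sum_{m\ge2}\xi_m^2<\frac{z^2\lambda^2}{\lambda^2-\kappa^2}.
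\label{ell}
\end{equation}
The map from the other $\nu$ known values to $\xi$ is affine, with Jacobian $(j-i)/\sqrt D$ in modulus. To see this, complete $H(H^TH)^{-1/2}$ to an orthogonal matrix by the residual basis. Complementary minors of an orthogonal matrix have equal modulus, and the minor of $H(H^TH)^{-1/2}$ in rows $i,j$ is $(j-i)/\sqrt D$. In those $\nu$ values, the failure event therefore has volume $V_{ij}|z_{ij}|^\nu$, where
\begin{equation}
V_{ij}=\frac{\pi^{\nu/2}}{\Gamma(\nu/2+1)}\,\frac{\sqrt D}{j-i}\,\frac{\lambda}{(\lambda^2-\kappa_{ij}^2)^{(n-1)/2}} .
\label{vol}
\end{equation}

For general $n$, take $(i,j)=(1,n)$. By Eq.~\eqref{L1}, the joint density of the $\nu$ interior values is at most $(2s)^\nu$. Hence
\begin{equation}
P_k(\lambda)\le V_{1n}(2s)^\nu\,\E|z_{1n}|^\nu\le V_{1n}\,\E|E_1+\beta E_2-(1+\beta)E_3|^\nu .
\end{equation}
Partial fractions of the characteristic function express the law of $\sum b_mE_m$ as a signed mixture of the laws of $b_mE_m$, with weights $\prod_{m'\ne m}b_m/(b_m-b_{m'})$. This evaluates the last moment and gives our second main result. Under (B), for all $k>n\ge3$ and $\lambda>\kappa_{1n}$,
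\begin{equation}
\boxed{\;P_k(\lambda)\le\nu!\,V_{1n}\left[\frac{1}{(1-\beta)(2+\beta)}-\frac{\beta^n}{(1-\beta)(1+2\beta)}+\frac{(1+\beta)^n}{(2+\beta)(1+2\beta)}\right]\;}
\label{general}
\end{equation}
where $\beta=(k-n)/(n-1)$, and $\beta=1$ is understood as a limit.

The bound falls as $\lambda^{-(n-2)}$, so every confidence level can be reached. This power is optimal, since a Gaussian $f$ gives a Student tail with $n-2$ degrees of freedom. Several orders can be treated together by adding their failure probabilities.

The practically important case $n=4$ admits a better constant. Write $f_m=f(y_m)$ and apply the Cauchy--Schwarz inequality on the failure set $F$:
\begin{equation}
P_k(\lambda)=\int_Ff_1f_2f_3f_4f_k\le\left(\int_Ff_1^2f_3^2f_k\right)^{1/2}\left(\int_Ff_2^2f_4^2f_k\right)^{1/2}.
\end{equation}
In each factor, the two variables absent from the integrand are integrated exactly by Eq.~\eqref{vol}. With $Y'$ an independent copy of $Y$, Eq.~\eqref{L2} gives
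\begin{align}
\int_Ff_i^2f_j^2f_k&=V_{ij}\,s^2\,\E\big[X-(1+\beta)Y+\beta Y'\big]^2\notag\\
&=V_{ij}\,s^2\big[\Var X+(\E X-\E Y)^2+c_{ij}\Var Y\big]\le V_{ij}\left(\frac5{16}+\frac{c_{ij}}{12}\right).
\end{align}
For $k=5$, we have $D=20$, $h=3/2$, $c_{13}=5$ and $c_{24}=5/2$. Thus, under (B) and for $\lambda^2>7/2$,
\begin{equation}
\boxed{\;P_5(\lambda)\le\frac{25\sqrt7\,\pi}{48}\,\frac{\lambda}{\big[(\lambda^2-1)(\lambda^2-7/2)\big]^{3/4}}\;}
\label{four}
\end{equation}
For $\lambda=4.2$, $10$ and $38.1$, the right-hand side is $0.303$, $0.0448$ and $0.00299$. These multipliers guarantee $68.3\%$, $95.5\%$ and $99.7\%$, respectively. With $w_k=1$, the interval is
\begin{gather}
\hat C_5\,e^{-\lambda S}\le|C_5|\le\hat C_5\,e^{\lambda S},\qquad \hat C_5=|C_4|\sqrt{|C_3/C_1|},
\label{CI}\\
S^2=\tfrac14(y_1-y_2-y_3+y_4)^2+\tfrac1{20}(y_1-3y_2+3y_3-y_4)^2 .
\end{gather}
We do not claim that the constant in Eq.~\eqref{four} is sharp. For Gaussian $f$, the exact coverage is $\lambda/\sqrt{\lambda^2+5/2}$, which reaches $95.5\%$ at $\lambda=5.09$. The value $\lambda=10$ is therefore within a factor of two of the smallest multiplier valid for all log-concave laws.

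\subsection{Series with an unknown growth law}

Finally, we replace the line in Eq.~\eqref{model} by an arbitrary unknown concave sequence, $y_k=g_k+\eps_k$. With $w_k=(k-1)!$, this includes all envelopes $Aq^k\Gamma(k+b)$ with $b\ge0$ and all envelopes $Aq^k[(k-1)!]^t$ with $t\le1$. Geometric and renormalon growth are then covered together.

Under (A), suppose that the marked maximum of $\eps$ is at a position $2\le j\le n$. Then $\ln r_+\ge y_j-y_{j-1}\ge g_j-g_{j-1}$. For $k>n$, concavity gives
\begin{equation}
y_k-y_j\le g_k-g_j\le(k-j)\ln r_+ .
\end{equation}
Since $y_j\le y_1+(j-1)\ln r_+$, Eqs.~\eqref{ratio} and \eqref{sum} remain valid with $(n-1)/N$ in place of $n/N$.

Under (B), consider the one-sided failure event $z_{ij}+\kappa_{ij}\xi_1>\lambda|\xi|$. It is empty for $z_{ij}\le0$ and is the ellipsoid \eqref{ell} otherwise. Concavity gives $z_{ij}(y)\le z_{ij}(\eps)$, and translation by $g$ preserves volumes. The relevant volume is thus at most $V_{ij}|z_{ij}(\eps)|^\nu$. Hence the right-hand sides of Eqs.~\eqref{general} and \eqref{four} still bound $P(y_k>\hat y_k+\lambda S)$.

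\section{Explicit example using the guaranteed bounds, $R_\tau$}\label{secIV}

\subsection{The conventional and PMC series}

The perturbative correction to the hadronic $\tau$ width is known through four loops~\cite{BCK}. In the $\overline{\rm MS}$ scheme at $\mu_r=M_\tau$, the conventional series is
\begin{equation}
\tilde R=a+5.2023\,a^2+26.366\,a^3+127.08\,a^4+C_5\,a^5+\cdots .
\end{equation}
Here $C_5=307.8+c_{5,1}$, where $c_{5,1}$ is the uncalculated Adler-function coefficient~\cite{BJ,BMO}.

The single-scale Principle of Maximum Conformality (PMC)~\cite{PMCs} absorbs the $\beta$-function terms into a scale $Q_*$, leaving the series $\sum_k\hat r_{k,0}\as^k(Q_*)$. We take its coefficients from Ref.~\cite{LRTO}:
\begin{equation}
\hat r_{k,0}=0.3183,\ 0.2174,\ 0.1108,\ 0.0698\qquad(k=1,\dots,4).
\end{equation}
Our bounds on the terms do not depend on whether $a$ or $\as$ is used. We set $w_k=1$ and assign the parton-model term to $\rho_0$, since it carries no fluctuation in LRTO either. The model of Ref.~\cite{LRTO} is then a special case of ours.

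\subsection{Numerical results and discussions}

\begin{table}[htb]
\centering
\begin{tabular}{l|c|c|c}
\hline
 & Coverage & Conv., $|C_5|$ & PMC, $|\hat r_{5,0}|$\\
\hline
$r_-,\ r_+$ & & $4.8198,\ 5.2023$ & $0.5097,\ 0.6830$\\
Fitted value, $S$ & & $652.5,\ 0.03856$ & $0.04118,\ 0.1199$\\
\hline
Upper bound $B_5^+$ & $\ge80\%$ under (A) & $733$ & $0.0693$\\
Lower bound $B_5^-$ & $\ge80\%$ under (A) & $539$ & $0.0214$\\
Eq.~\eqref{CI}, $\lambda=4.2$ & $\ge68.3\%$ under (B) & $[554,768]$ & $[0.0248,0.0682]$\\
Eq.~\eqref{CI}, $\lambda=10$ & $\ge95.5\%$ under (B) & $[443,960]$ & $[0.0124,0.137]$\\
\hline
LRTO, nominal $95.5\%$~\cite{LRTO} & $73.0\%$ in its own model & $[57,890]$ & $[0.0168,0.0468]$\\
\hline
\end{tabular}
\caption{Bounds on the fifth coefficient of $R_\tau$. Our endpoints are rounded outward. The conventional LRTO interval has been multiplied by $\pi^5$ to match our normalization.}
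\label{tab}
\end{table}

First, Table~\ref{tab} compares our bounds with LRTO. For the conventional series, the $95.5\%$ interval is $38\%$ shorter than the LRTO interval, although its coverage is higher. For the PMC series, it is wider than the published one. At equal true coverage, LRTO needs $u\simeq4.9$. Its logarithmic half-widths then become $3.4$ (conventional) and $1.3$ (PMC), against $0.39$ and $1.2$ here. Once the normalization is fitted, the conventional series at $\mu_r=M_\tau$ has the smaller scatter. Its nearly geometric behavior was noted in Ref.~\cite{BJ}.

Second, we translate the bounds to the observable. We take $a=0.1016$, which reproduces the four-loop value $\tilde R_4\simeq0.196$ of Ref.~\cite{LRTO}. Equations~\eqref{CI} and \eqref{sum} give
\begin{align}
0.0048\le|\tilde R_5-\tilde R_4|&\le0.0104 &&(\ge95.5\%\text{ under (B)}),\\
|\tilde R_5-\tilde R_4|&\le0.0080 &&(\ge4/5\text{ under (A)}),\\
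|\tilde R_6-\tilde R_4|&\le0.0122 &&(\ge2/3\text{ under (A)}).
\end{align}
For the PMC series at fixed $\as(Q_*)\simeq0.451$, the $95.5\%$ bound on the fifth term is $0.0026$, compared with $0.0009$ in Ref.~\cite{LRTO}.

Third, our method bounds magnitudes and does not predict signs. If $C_5>0$, the $68.3\%$ and $95.5\%$ intervals correspond to $c_{5,1}\in[247,460]$ and $[135,652]$. Both contain the central values of the estimates $283$~\cite{BJ}, $277\pm51$~\cite{BMO} and $248\pm80$~\cite{Abbas}. The quoted bands are narrower than ours but carry no coverage statement.

Fourth, we apply the ratio bound one order lower, where each one-sided guarantee is $75\%$. For the PMC series it gives $0.042\le|\hat r_{4,0}|\le0.102$, and both bounds hold. For the conventional series it gives $130\le|C_4|\le141$. The upper bound holds, while the lower one misses $127.08$ by about $2\%$. With only three known terms, Eq.~\eqref{general} needs $\lambda=74$ for $95.5\%$, so high confidence levels are of limited use below $n=4$.

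Fifth, the guarantees are statements about the model, and we have not derived (A) or (B) from QCD. They require the scale, scheme and weights to be fixed without reference to the scatter. Tuning $\mu_r$ to reduce $S$ would invalidate them. The narrowness of the intervals also depends on geometric growth up to the order considered. If any growth up to factorial is allowed, the ratio bound weakens to $|C_5|\le1.8\times10^4$, with at least $60\%$ coverage.

\section{Summary}\label{secV}

We have derived bounds on UHO terms that need neither a prior nor a prescribed fluctuation law, and that leave the normalization and growth rate free. For exchangeable fluctuations, the ratio bound \eqref{ratio} controls all orders up to $N$ with probability at least $n/N$, which is the best possible level. For log-concave fluctuations, Eqs.~\eqref{general} and \eqref{four} reach any level. For an unknown concave trend, the upper regression bound keeps its guarantee and the ratio bound keeps the level $(n-1)/N$.

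For the conventional $R_\tau$ series, these results replace an LRTO interval of $73.0\%$ coverage by a shorter one with at least $95.5\%$ coverage over a much larger class of models. The sharp constant in Eq.~\eqref{four}, and guarantees for fluctuations correlated between neighboring orders, remain open.

\begin{thebibliography}{99}
\bibitem{BJ} M.~Beneke and M.~Jamin, JHEP \textbf{09}, 044 (2008), arXiv:0806.3156.
\bibitem{BMO} D.~Boito, P.~Masjuan and F.~Oliani, JHEP \textbf{08}, 075 (2018), arXiv:1807.01567.
\bibitem{Abbas} G.~Abbas, D.~Biswas, P.~Dadhich and V.~Singh, arXiv:2601.11277.
\bibitem{CH} M.~Cacciari and N.~Houdeau, JHEP \textbf{09}, 039 (2011), arXiv:1105.5152.
\bibitem{BCGJ} E.~Bagnaschi, M.~Cacciari, A.~Guffanti and L.~Jenniches, JHEP \textbf{02}, 133 (2015), arXiv:1409.5036.
\bibitem{Bonvini} M.~Bonvini, Eur. Phys. J. C \textbf{80}, 989 (2020), arXiv:2006.16293.
\bibitem{DHMS} C.~Duhr, A.~Huss, A.~Mazeliauskas and R.~Szafron, JHEP \textbf{09}, 122 (2021), arXiv:2106.04585.
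\bibitem{BBP} M.~Bonvini, E.~Bagnaschi and L.~Paparella, arXiv:2609.25824.
\bibitem{TNP} F.~J.~Tackmann, arXiv:2411.18606.
\bibitem{LRTO} Z.-F.~Wu, X.-G.~Wu, J.~Yan, X.-D.~Huang and J.-M.~Shen, arXiv:2505.05131.
\bibitem{Wwidth} S.-H.~Yang, J.~Yan, X.-G.~Wu and Z.-F.~Wu, arXiv:2608.29666.
\bibitem{Wilks} S.~S.~Wilks, Ann. Math. Statist. \textbf{13}, 400 (1942).
\bibitem{VGS} V.~Vovk, A.~Gammerman and G.~Shafer, \emph{Algorithmic Learning in a Random World} (Springer, 2005).
\bibitem{HK} D.~L.~Hanson and L.~H.~Koopmans, Ann. Math. Statist. \textbf{35}, 1561 (1964).
\bibitem{LB} L.~Lei and P.~J.~Bickel, Biometrika \textbf{108}, 397 (2021), arXiv:1907.06133.
\bibitem{Guan} L.~Guan, arXiv:2309.05482.
\bibitem{Zholud} D.~Zholud, arXiv:1410.6033.
\bibitem{BM} S.~Bobkov and M.~Madiman, arXiv:1006.2883.
\bibitem{BN} M.~Bia{\l}obrzeski and P.~Nayar, arXiv:2108.10100.
\bibitem{Bobkov} S.~Bobkov, Ann. Probab. \textbf{24}, 35 (1996).
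\bibitem{SS} M.~Shaked and J.~G.~Shanthikumar, \emph{Stochastic Orders} (Springer, 2007).
\bibitem{BCK} P.~A.~Baikov, K.~G.~Chetyrkin and J.~H.~K\"uhn, Phys. Rev. Lett. \textbf{101}, 012002 (2008).
\bibitem{PMCs} J.-M.~Shen, X.-G.~Wu, B.-L.~Du and S.~J.~Brodsky, Phys. Rev. D \textbf{95}, 094006 (2017).
\end{thebibliography}

\end{document}
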